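\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\be}{\begin{enumerate}[\upshape(i)]}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\ca}{\mathscr A}
\newcommand{\cc}{\mathscr C}
\newcommand{\ch}{\mathscr H}
\newcommand{\cl}{\mathscr L}
\newcommand{\co}{\mathscr O}
\newcommand{\cs}{\mathscr S}
\newcommand{\ct}{\mathscr T}
\newcommand{\cw}{\mathscr W}
\newcommand{\cx}{\mathscr X}
\newcommand{\cy}{\mathscr Y}
\newcommand{\T}{\Sigma}
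\newcommand{\D}{\mathbf D}
\newcommand{\Dqc}{\mathbf D_{\mathrm{qc}}}
\newcommand{\dcoh}{\mathbf D^b_{\mathrm{coh}}}
\newcommand{\C}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\la}{\longrightarrow}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ogen}[1]{\overline{\langle #1\rangle}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\smd}{smd}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\hocolim}{Hocolim}
\DeclareMathOperator{\holim}{Holim}

\begin{document}

\title[Approximability and the diagonal]{Approximable triangulated categories, the diagonal, and noncommutative GAGA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which triangulated categories are approximable, or weakly approximable, in the sense of Neeman. A corollary of the general criterion is the following.

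Let $A$ be a dg algebra over a noetherian ring, whose cohomology is bounded above and finite in each degree. Then $\D(A)$ is approximable if and only if the diagonal bimodule is pseudocoherent. It follows that Grothendieck's existence theorem holds for all such approximable algebras. It also follows that a regular, proper dg algebra has finite-dimensional Hochschild homology and cohomology in each degree.

The same criterion shows that $\Dqc(X)$ is approximable for every quasicompact, quasiseparated algebraic space. And it yields a proper dg algebra over $\C$ for which every finite cohomological functor on perfect modules is representable, although the algebra is not smooth and has no strong generator.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The two representability theorems of Neeman \cite[Theorem~0.4]{N} assume that the ambient category is \emph{approximable}. This asks for the existence of triangles of a special form, and it has been verified one family of examples at a time: connective algebras, separated schemes and algebras over them, and recollements of these. The introduction to \cite{N} ends with two questions. Which dg algebras with cohomology bounded above are approximable, or weakly approximable? And is there a noncommutative GAGA? The case of nonseparated schemes is left open in \cite[Remark~4.7]{N}. This article addresses all three.

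The definitions from \cite{N} are collected in Reminder~\ref{defs}. To state the first theorem we need a little more notation.

\begin{notation}\label{N0}
Let $\ct$ be a triangulated category with coproducts and a compact generator $G$. Put $H^i(X)=\Hom(G,\T^iX)$. A morphism $f$ is a \emph{ghost} if $H^i(f)=0$ for all $i$. A $t$--structure is \emph{admissible} if $G\in\ct^{\leq a}$ for some $a$, and $H^i(\ct^{\leq0})=0$ for $i\gg0$. We write $\ch^i$ for its cohomology functors, which take values in the heart.

An admissible $t$--structure exists exactly when $H^i(G)=0$ for $i\gg0$, and then the one generated by $G$ is admissible \cite[Remark~0.24]{N}. If none exists then $\ct$ is not weakly approximable.
\end{notation}

\begin{theorem}\label{Tghost}
Let $\ct$ be as in Notation~\ref{N0}, and choose any admissible $t$--structure.
\be
\item $\ct$ is approximable if and only if there is an integer $N$ such that $\ch^0$ annihilates every composite of $N$ ghosts.
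\item $\ct$ is weakly approximable if and only if there is an integer $N$ such that $\ch^0(X)=0$ whenever $H^i(X)=0$ for all $|i|\leq N$.
\ee
\end{theorem}

For the algebras to which the representability theorems apply, the answer is a finiteness property of a single bimodule.

\begin{defin}
Let $R$ be a commutative noetherian ring. A dg $R$--algebra $A$ is \emph{locally finite} if each $H^i(A)$ is a finite $R$--module and $H^i(A)=0$ for $i\gg0$. Put $A^e=A\otimes_RA\op$. We call $A$ \emph{almost smooth} if the diagonal bimodule $A$ belongs to $\D(A^e)^-_c$. Recall that $A$ is \emph{smooth} if the diagonal belongs to the smaller category $\D(A^e)^c$.
\end{defin}

Our main result is

\begin{theorem}\label{Tmain}
Let $A$ be a locally finite dg algebra over a commutative noetherian ring $R$. The following are equivalent.
\be
\item The category $\D(A)$ is approximable.
\item The algebra $A$ is almost smooth.
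\item Let $B$ be any dg $R$--algebra with cohomology bounded above. A module over $A\otimes_RB$ belongs to $\D(A\otimes_RB)^-_c$ if and only if its restriction belongs to $\D(B)^-_c$.
\ee
\end{theorem}

\begin{remark}
For $B=R$, condition (iii) is the description of $\ct^-_c$ by finiteness of cohomology, as in the first representability theorem. Thus approximability is necessary, as well as sufficient, for that description to hold with arbitrary coefficients.

The main point is (i)$\Rightarrow$(ii). Condition (i) concerns only the triangulated category of left modules, and the approximations it provides are not functorial. Condition (ii) says that they can be made functorial. The proof goes through Theorem~\ref{Ttensor}, which shows that approximability passes to opposite algebras and to tensor products. Proposition~\ref{Pdiag} is a version of Theorem~\ref{Tmain} without finiteness hypotheses.
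\end{remark}

A dg algebra over a field is \emph{proper} if its total cohomology is finite-dimensional, and \emph{regular} if $\D(A)^c$ has a strong generator.

\begin{corollary}\label{Creg}
A regular, proper dg algebra over a field is almost smooth. Its Hochschild homology and cohomology are finite-dimensional in each degree.
\end{corollary}

The word ``almost'' cannot be dropped, as a finite inseparable field extension shows. Next comes GAGA, in the form of Grothendieck's existence theorem. The limits are taken in stable $\infty$--categories.

\begin{theorem}\label{Tgaga}
Let $R$ be a noetherian ring, complete with respect to an ideal $I$. Let $A$ be a locally finite dg $R$--algebra with $\D(A)$ approximable, and put $A_n=A\otimes_RR/I^n$. Then the natural functors
\[
\D(A)^-_c\la\varprojlim\D(A_n)^-_c,\qquad\qquad
\D(A)^c\la\varprojlim\D(A_n)^c
\]
are equivalences.
\end{theorem}

Weak approximability is not enough for this; see Example~\ref{Egaga}. In geometry, Theorem~\ref{Tghost}(i) reduces approximability to a statement about cohomology sheaves, and we deduce

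\begin{theorem}\label{Tspace}
If $X$ is a quasicompact, quasiseparated algebraic space, then $\Dqc(X)$ is approximable.
\end{theorem}

\begin{corollary}\label{Cstrong}
Let $X$ be a quasicompact, quasiseparated scheme. Then $\D^{\mathrm{perf}}(X)$ has a strong generator if and only if $X$ is covered by spectra of rings of finite weak global dimension.
\end{corollary}

Finally, one may ask whether representability without coefficients already forces approximability. It does not.

\begin{theorem}\label{Tsat}
There is a proper dg algebra $A$ over $\C$ such that every finite cohomological functor on $\D(A)^c$ is representable, while $\D(A)$ is not approximable. In particular $A$ is neither smooth nor regular.
\end{theorem}

Thus the representability theorem of Bondal and Van den Bergh \cite[Theorem~1.3]{BV} has no converse. And representability of finite cohomological functors is strictly weaker than being saturated in the sense of To\"en and Vaqui\'e \cite{TV}, which means smooth and proper.

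\begin{problem}
Two questions are not settled here. We do not know whether a regular, proper dg algebra over a perfect field is smooth: Corollary~\ref{Creg} gives no bound on the length of a resolution of the diagonal. And we do not remove the additional generation hypothesis from the second representability theorem, \cite[Theorem~0.4(ii)]{N}.
\end{problem}

\begin{remark}
We should say which ideas are borrowed. The necessity in Theorem~\ref{Tghost}(ii) is essentially due to Burke, Neeman and Pauwels \cite[Lemma~3.9]{BNP}. Our treatment of ghosts follows Christensen \cite{Chr}, and part (i) is akin to the vanishing lines of Hopkins, Palmieri and Smith \cite{HPS}. The object $P$ of Lemma~\ref{LP} is a weight truncation, as constructed by Pauksztello \cite{Pau} and Bondarko \cite{Bon}. Weight structures were related to approximability by Bondarko and Vostokov \cite{BoVo}. For more recent work on the structure of weakly approximable categories see \cite{CNS}.

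Tensoring an approximation of the diagonal with an arbitrary object is the method of Rouquier \cite{Rou} and Neeman \cite{N17}. The implication (ii)$\Rightarrow$(i) of Theorem~\ref{Tmain} adapts it. In the geometric setting, statements like (iii) appear in Ben-Zvi, Nadler and Preygel \cite{BNPr}. For smooth and proper algebras, the assertion of Theorem~\ref{Tgaga} about compact objects follows from \cite{TV}.

For separated schemes Theorem~\ref{Tspace} is \cite[Example~4.6]{N}, which we use; see \cite{DLM} for algebras over them. Without separatedness, weak approximability was known by Neeman \cite{N22} for schemes and by Lank \cite{Lank} for algebraic spaces. Corollary~\ref{Cstrong} extends results of \cite{N17} for separated schemes, and of Jatoba \cite{Jat} for schemes with a separator. Descent along proper maps is used in a similar way in \cite{N17,Aoki}.

Theorem~\ref{Tsat} uses the principle that a very general deformation of a K3 surface has few objects, compare \cite{HMS}. It also uses the torsion categories of Lowen and Van den Bergh \cite{LV3}.
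\end{remark}

\begin{reminder}\label{defs}
References to \cite{N} use the numbering in which its introduction is Section~0.
\be
\item For classes of objects $\cx,\cy$, the class $\cx*\cy$ consists of the $Z$ admitting a triangle $X\la Z\la Y$ with $X\in\cx$ and $Y\in\cy$. We write $\smd(\cx)$ for direct summands and $\Add(\cx)$ for coproducts of objects of $\cx$.
\item $\ogen G_N^{[m,n]}$ consists of the summands of $N$--fold extensions of coproducts of objects $\T^{-i}G$, with $m\leq i\leq n$. Without the subscript we take the closure under coproducts, extensions and summands. Without the bar only finite coproducts are allowed. Without the superscript all $i$ are allowed.
\item The $t$--structure generated by $G$ has aisle $\ct_G^{\leq0}=\ogen G^{(-\infty,0]}$. A $t$--structure is \emph{preferred} if its aisle lies between two shifts of $\ct_G^{\leq0}$.
\item An object lies in $\ct^-_c$ if it lies in $\ct^c*\ct^{\leq-m}$ for every $m$. For an admissible $t$--structure $\ct^-_c$ is a thick subcategory of $\ct^-$, by \cite[Proposition~0.23]{N}.
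\item $\ct$ is \emph{weakly approximable} if $\ct^{\leq0}\subset\ogen G^{[-N,N]}*\ct^{\leq-1}$ for some admissible $t$--structure and some $N$. It is \emph{approximable} if $\ogen G^{[-N,N]}$ can be replaced by $\ogen G_N^{[-N,N]}$. If either holds, it holds for every compact generator and every preferred $t$--structure \cite[Proposition~2.6]{N}.
\item Dg algebras are replaced by K--flat ones, and tensor products, pullbacks and pushforwards are derived. In $\D(A)$ we take $G=A$, and the $t$--structure it generates.
\ee
\end{reminder}

\section{Basics}

\begin{notation}
In this section and the next, $\ct$ and $G$ are as in Notation~\ref{N0}, with a fixed admissible $t$--structure. Put
\[
\cw^{\leq n}=\{X\mid H^i(X)=0\text{ for all }i>n\},\qquad
\cl_N=\ogen G_N^{[-N,N]}.
\]
Choose $a\geq0$ with $G\in\ct^{\leq a}\cap\cw^{\leq a}$ and $\ct^{\leq0}\subset\cw^{\leq a}$.
\end{notation}

\begin{reminder}\label{R1}
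The following facts will be used repeatedly.
\be
\item $\ogen G^{(-\infty,n]}\subset\ct^{\leq n+a}$, and $\Hom\big(\ogen G^{[n,\infty)},\cw^{\leq n-1}\big)=0$. Both are checked on the objects $\T^{-i}G$. In particular $\Hom(\cl_N,\ct^{\leq-N-a-1})=0$.
\item If $\ch^i(X)=0$ for all $i>n$, then $X\in\ct^{\leq n}$. Indeed, $X^{\geq n+1}$ lies in every $\ct^{\geq m}$, so it receives no nonzero map from a shift of $G$.
\item Ghosts form an ideal stable under $\T^{\pm1}$. A composite of $N$ ghosts vanishes if its source lies in $\ogen G_N$; see \cite{Chr}.
\item For $X\in\cw^{\leq0}$ and $N>0$ there is a triangle $E\la X\la Y$, where $E\in\ogen G_N^{(-\infty,Na]}$ and $X\la Y$ is a composite of $N$ ghosts.

To see this put $X_0=X$. Given $X_n\in\cw^{\leq na}$, choose $F_n\la X_n$ surjective on $H^*$, with $F_n$ a coproduct of objects $\T^{-i}G$ for $i\leq na$. Let $X_{n+1}$ be the cone. Then $X_n\la X_{n+1}$ is a ghost, and $H^i(X_{n+1})\subset H^{i+1}(F_n)$ gives $X_{n+1}\in\cw^{\leq(n+1)a}$. Take $Y=X_N$.
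\ee
\end{reminder}

It is convenient to have a word for a class of objects that can be approximated uniformly.

\begin{defin}
A class $\cx$ of objects is \emph{tame} if, for every $j>0$, there is an $N$ with $\cx\subset\smd(\cl_N*\ct^{\leq-j})$. An object $X$ is tame if $\{X\}$ is.
\end{defin}

\begin{lemma}\label{Ltame}
The following hold.
\be
\item If $\cx,\cx'$ are tame, then so are $\T^{\pm1}\cx$, $\cx\cup\cx'$, $\smd(\cx)$, $\Add(\cx)$ and $\cx'*\cx$.
\item Suppose that for every $j$ there is a tame class $\cy$ with $\cx\subset\smd(\cy*\ct^{\leq-j})$. Then $\cx$ is tame.
\item The classes $\ogen G_N^{(-\infty,n]}$ are tame, and so is each object of $\ct^-_c$.
\item Let $\cs$ be another category with a compact generator $G'$ and an admissible $t$--structure. Let $\Phi:\cs\la\ct$ be a triangulated functor respecting coproducts. Assume $\Phi(G')$ is tame and $\Phi(\cs^{\leq0})\subset\ct^{\leq c}$ for some $c$. Then $\Phi$ takes tame classes to tame classes.
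\ee
\end{lemma}

\begin{proof}
Recall that $*$ is associative and that $\smd(\cx')*\smd(\cx)\subset\smd(\cx'*\cx)$. This gives (ii).

In (i) only the last assertion needs an argument. Given $j$, choose $N$ for the pair $(\cx,j)$. Put $j'=\max(j,N+a)$ and choose $N'$ for $(\cx',j')$. Since $\Hom(\cl_N,\T\ct^{\leq-j'})=0$, every object of $\ct^{\leq-j'}*\cl_N$ is a direct sum and therefore lies in $\cl_N*\ct^{\leq-j'}$. Hence
\[
\cl_{N'}*\ct^{\leq-j'}*\cl_N*\ct^{\leq-j}\quad\subset\quad\cl_{N'+N}*\ct^{\leq-j}.
\]

For (iii), split a coproduct of objects $\T^{-i}G$, $i\leq n$, into the terms with $i>-j-a$ and the rest. The rest lies in $\ct^{\leq-j}$. So these coproducts form a tame class, and (i) applies. The assertion about $\ct^-_c$ holds because every compact object lies in some $\cl_N$.

In (iv), the image of each of the classes $\cl_N$ of $\cs$ is tame by (i). Now apply (ii).
\end{proof}

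The next object plays the part of a projective generator. It need not be compact.

\begin{lemma}\label{LP}
There is a morphism $G\la P$ with $P\in\cw^{\leq0}$, such that
\be
\item $\Hom(P,W)\la H^0(W)$ is surjective for every $W\in\cw^{\leq0}$;
\item $\Hom(P,\cw^{\leq-1})=0$.
\ee
\end{lemma}

\begin{proof}
Put $P_0=G$. Given $P_n$, choose $C_n\la P_n$ surjective on $H^i$ for all $i>0$, with $C_n$ a coproduct of objects $\T^{-i}G$, $i>0$. Let $P_{n+1}$ be the cone, and put $P=\hocolim P_n$. The compactness of $G$ gives $P\in\cw^{\leq0}$.

If $W\in\cw^{\leq0}$ then $\Hom(C_n,W)=0$, so the maps $\Hom(P_{n+1},W)\la\Hom(P_n,W)$ are surjective. The Milnor sequence gives (i).

If $W\in\cw^{\leq-1}$ then $\Hom(G,W)=0=\Hom(\T C_n,W)$, and hence $\Hom(P_n,W)=0$ for all $n$. The tower $\Hom(P_n,\T^{-1}W)$ has surjective transition maps by the previous paragraph. The Milnor sequence gives (ii).
\end{proof}

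\begin{lemma}\label{LQ}
Let $G\la Q$ be a morphism with $Q\in\cw^{\leq0}$, such that $\Hom(Q,W)\la H^0(W)$ is surjective for every $W\in\cw^{\leq0}$. If $Q\in\ogen G^{[-C,C]}$ for some $C$, then $\ct$ is weakly approximable. If $Q\in\cl_C$, then $\ct$ is approximable.
\end{lemma}

\begin{proof}
Let $W\in\cw^{\leq0}$. There is a map to $W$ from a coproduct of copies of $Q$, surjective on $H^0$. Because $Q\in\cw^{\leq0}$, its cone lies in $\cw^{\leq-1}$. Iterating with the octahedral axiom, we obtain a sequence $E_1\la E_2\la\cdots$ mapping to $W$, where
\[
E_m\in\Add(Q)*\T\Add(Q)*\cdots*\T^{m-1}\Add(Q)
\]
and the cone on $E_m\la W$ lies in $\cw^{\leq-m}$. The map $\hocolim E_m\la W$ is an isomorphism on $H^*$, hence an isomorphism. With $b=C+a$ all the $E_m$ lie in $\ct^{\leq b}$. We conclude that $\cw^{\leq0}\subset\ct^{\leq b}$.

Now let $F\in\ct^{\leq0}\subset\cw^{\leq a}$. Apply the construction to $\T^aF$, with $m=a+b+1$. We obtain a triangle $E\la F\la D$ with $D\in\cw^{\leq-b-1}\subset\ct^{\leq-1}$. The object $E$ lies in $\ogen G^{[-C-m,C+m]}$, and in $\ogen G_{mC}^{[-C-m,C+m]}$ if $Q\in\cl_C$.
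\end{proof}

\section{The proof of Theorem~\ref{Tghost}}

\begin{lemma}\label{Lgap}
Suppose $\ct$ is weakly approximable. Then every admissible $t$--structure is preferred and satisfies the condition in Theorem~\ref{Tghost}(ii). Moreover $\cw^{\leq0}\subset\ct^{\leq b}$ for some $b$.
\end{lemma}

\begin{proof}
First take a preferred $t$--structure, with $N$ as in Reminder~\ref{defs}(v). Suppose $H^i(X)=0$ for $|i|\leq N$. Choose a triangle $E\la X^{\leq0}\la D$ with $E\in\ogen G^{[-N,N]}$ and $D\in\ct^{\leq-1}$. The map $\ch^0(E)\la\ch^0(X)$ is an epimorphism, and it vanishes because $\Hom(E,X)=0$. Thus $\ch^0(X)=0$.

By shifting, and Reminder~\ref{R1}(ii), we deduce $\cw^{\leq0}\subset\ct^{\leq N}$ for this $t$--structure. In particular $\cw^{\leq0}$ lies in a shift of $\ct_G^{\leq0}$. For an arbitrary admissible $t$--structure we have $\ct_G^{\leq-a}\subset\ct^{\leq0}\subset\cw^{\leq a}$, so it is preferred.
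\end{proof}

Part (i) of Theorem~\ref{Tghost} is contained in the following.

\begin{prop}\label{Pfour}
The following are equivalent.
\be
\item $\ct$ is approximable.
\item The class $\ct^{\leq0}$ is tame.
\item For some $N$, the functor $\ch^0$ annihilates every composite of $N$ ghosts.
\item The object $P$ of Lemma~\ref{LP} lies in $\cl_C$ for some $C$.
\ee
\end{prop}

\begin{proof}
Assume (i). The $t$--structure is preferred by Lemma~\ref{Lgap}. Iterating the defining triangles, as in \cite[Corollary~2.2]{N}, gives (ii).

Assume (ii), and choose $N$ with $\ct^{\leq0}\subset\smd(\cl_N*\ct^{\leq-1})$. Let $f:X\la Y$ be a composite of $N$ ghosts. By Reminder~\ref{R1}(iii) the composite $X^{\leq0}\la X\la Y$ factors through an object of $\ct^{\leq-1}$. Hence $\ch^0(f)=0$, which is (iii).

Assume (iii). By shifting, every $\ch^i$ annihilates composites of $N$ ghosts. Let $X\in\cw^{\leq0}$ and take the triangle $E\la X\la Y$ of Reminder~\ref{R1}(iv). Each $\ch^i(E)\la\ch^i(X)$ is an epimorphism, and $E\in\ct^{\leq b}$ for $b=Na+a$. Hence $X\in\ct^{\leq b}$. In particular $P\in\ct^{\leq b}$.

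A map $Z\la Y$, with $Z\in\ct^{\leq n}$, factors through $Y^{\leq n-1}$ as soon as it is annihilated by $\ch^n$. We apply this $b+a+1$ times. With $N'=N(b+a+1)$, it shows that a composite of $N'$ ghosts with source $P$ factors through an object of $\ct^{\leq-a-1}\subset\cw^{\leq-1}$. Such a map vanishes by Lemma~\ref{LP}(ii). Reminder~\ref{R1}(iv) now exhibits $P$ as a summand of an object of $\ogen G_{N'}^{(-\infty,N'a]}$.

Therefore $P$ is tame. So it is a summand of an object $Z$ in a triangle $L\la Z\la D$, with $L\in\cl_C$ and $D\in\ct^{\leq-a-1}$. Since $\Hom(P,D)=0$, the split monomorphism $P\la Z$ factors through $L$. This proves (iv).

Finally (iv) implies (i) by Lemma~\ref{LQ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tghost}(ii)]
Necessity is in Lemma~\ref{Lgap}. Suppose the condition holds for $N$. Then $\cw^{\leq0}\subset\ct^{\leq N}$, and hence $P\in\ct^{\leq N}$. Put $C=2N+a$.

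We construct $0=\Gamma_0\la\Gamma_1\la\cdots$ mapping to $P$. Let $P'_n$ be the cone on $\Gamma_n\la P$. Choose $F_n\la P'_n$ surjective on $H^i$ for $|i|\leq C$, with $F_n$ a coproduct of objects $\T^{-i}G$, $|i|\leq C$. The octahedral axiom gives a triangle $\Gamma_n\la\Gamma_{n+1}\la F_n$, where the cone $P'_{n+1}$ on $\Gamma_{n+1}\la P$ is also the cone on $F_n\la P'_n$.

The object $\Gamma=\hocolim\Gamma_n$ lies in $\ogen G^{[-C-1,C]}$. Let $P'$ be the cone on $\Gamma\la P$. The maps $P'_n\la P'_{n+1}$ vanish on $H^i$ for $|i|\leq C$. Passing to the colimit of the long exact sequences, we find $H^i(P')=0$ for $|i|\leq C$.

By hypothesis $\ch^i(P')=0$ for $|i|\leq N+a$. Thus $(P')^{\leq N}$ lies in $\ct^{\leq-a-1}\subset\cw^{\leq-1}$. The map $P\la P'$ factors through this truncation, so it vanishes. Hence $P$ is a summand of $\Gamma$, and Lemma~\ref{LQ} applies.
\end{proof}

We also need to know that $\ch^0$ can be tested on compact objects.

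\begin{lemma}\label{Lcompact}
Take the $t$--structure generated by $G$, and put $\cc=\gen G^{(-\infty,0]}$. Let $f:X\la Y$ be a morphism. Suppose the composite $C\la X\la Y\la Y^{\geq0}$ vanishes for every map $C\la X$ with $C\in\cc$. Then $\ch^0(f)=0$.
\end{lemma}

\begin{proof}
We may assume $X\in\ct^{\leq0}$ and $Y\in\ct^{\geq0}$. Call a map $Z\la Y$ \emph{negligible} if it annihilates every map to $Z$ from an object of $\cc$. Consider the class of $Z\in\ct^{\leq0}$ for which all negligible maps $Z\la Y$ vanish. It contains $\cc$ and is closed under coproducts and summands. It suffices to show it closed under extensions.

Let $Z'\la Z\la Z''$ be a triangle with $Z',Z''$ in the class, and let $g:Z\la Y$ be negligible. Then $g$ vanishes on $Z'$, and so factors through some $g'':Z''\la Y$. Take a map $C''\la Z''$ with $C''\in\cc$. By \cite[Lemma~1.8]{N17}, the composite $C''\la\T Z'$ factors through $\T C'\la\T Z'$ for some $C'\in\cc$. We obtain a morphism from a triangle $C'\la C\la C''$ to the given triangle, with $C\in\cc$.

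The composite $C\la C''\la Z''\la Y$ vanishes because $g$ is negligible. Hence $C''\la Y$ factors through $\T C'\in\ct^{\leq-1}$, and is zero. Thus $g''$ is negligible, and $g''=0$.
\end{proof}

\begin{corollary}\label{Cregapp}
Suppose $H^i(G)=0$ for $i\gg0$. If $\ct^c$ has a strong generator, then $\ct$ is approximable.
\end{corollary}

\begin{proof}
We have $\ct^c=\gen G_N$ for some $N$. A composite of $N$ ghosts therefore annihilates every map from a compact object. Apply Lemma~\ref{Lcompact} and Proposition~\ref{Pfour}.
\end{proof}

\section{Opposites and tensor products}

In this section $R$ is any commutative ring, and there are no finiteness hypotheses.

\begin{theorem}\label{Ttensor}
Let $A$ and $B$ be dg $R$--algebras. If $\D(A)$ is approximable, then so is $\D(A\op)$. If $\D(A)$ and $\D(B)$ are approximable, then so is $\D(A\otimes_RB)$.
\end{theorem}

\begin{proof}
The cohomology of an approximable algebra is bounded above. So the same holds for $A\op$ and $A\otimes_RB$, and all the $t$--structures in sight are admissible.

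\emph{Opposites.} Put $\ct=\D(A)$ and $G=A$. By \cite[Corollary~2.14]{N} there is an integer $b>0$ with the following property. For every compact $F\in\ct^{\leq n}$ and every $m>0$, there is a triangle $E\la F\la D$ with
\[
E\in\gen G_{mb}^{[n+1-m-b,\;n+b]},\qquad D\in\ct^{\leq n-m}.
\]

Let $C\in\gen G^{[0,\infty)}$, and choose $n>b$ with $C\in\ct^{\leq n}$. Taking $m=n-b$ gives a triangle
\[
E\la C\la D,\qquad E\in\gen G^{[1,\infty)},\quad D\in\ct^{\leq b}.
\]
Being an extension of $C$ and $\T E$, the object $D$ lies in $\gen G^{[0,\infty)}$. Now apply the property to $D$, with $n=b$ and $m=b+a+1$. We get a triangle $E'\la D\la D'$, where $E'\in\gen G_N$ for $N=(b+a+1)b$, and $D'\in\cw^{\leq-1}$. The map $D\la D'$ vanishes by Reminder~\ref{R1}(i). Thus $D\in\gen G_N$, and $N$ is independent of $C$.

Next apply the duality $\mathrm{RHom}_A(-,A)$ between compact left and right modules. With $G'=A\op$ it gives
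\[
\gen{G'}^{(-\infty,0]}\quad\subset\quad\gen{G'}_N*\gen{G'}^{(-\infty,-1]}.
\]
So in $\D(A\op)$ a composite of $N$ ghosts $C'\la Y$, with $C'\in\gen{G'}^{(-\infty,0]}$, factors through $\D(A\op)^{\leq-1}$ and dies in $Y^{\geq0}$. Lemma~\ref{Lcompact} and Proposition~\ref{Pfour} show that $\D(A\op)$ is approximable.

\emph{Tensor products.} Let $A\la P_A$ and $B\la P_B$ be the morphisms of Lemma~\ref{LP}. By Proposition~\ref{Pfour} we may choose $C$ so that each of $P_A,P_B$ lies in the class $\cl_C$ of its category. Put $Q=P_A\otimes_RP_B$. We check the hypotheses of Lemma~\ref{LQ} for $A\otimes_RB\la Q$.

Tensoring respects coproducts and triangles in each variable. Hence $Q$ lies in $\ogen{A\otimes_RB}_{C^2}^{[-2C,2C]}$. As complexes of $R$--modules, $P_A$ and $P_B$ have no cohomology in positive degrees, and so neither does $Q$.

Let $W$ be a module over $A\otimes_RB$ with no cohomology in positive degrees. By Lemma~\ref{LP}(ii) for $B$, the $A$--module $W'=\mathrm{RHom}_B(P_B,W)$ also has none. Lemma~\ref{LP}(i), applied to $A$ and then to $B$, shows that both arrows in
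\[
\Hom(Q,W)=\Hom_{\D(A)}(P_A,W')\la H^0(W')=\Hom_{\D(B)}(P_B,W)\la H^0(W)
\]
are surjective. Lemma~\ref{LQ} completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{Tmain}}

\begin{prop}\label{Pdiag}
Let $R$ be a commutative ring, and $A$ a dg $R$--algebra with cohomology bounded above. Then $\D(A)$ is approximable if and only if the diagonal bimodule is tame in $\D(A^e)$.
\end{prop}

\begin{proof}
If $\D(A)$ is approximable then so is $\D(A^e)$, by Theorem~\ref{Ttensor}. The diagonal has cohomology bounded above. By Lemma~\ref{Lgap} it lies in a shift of the aisle, and by Proposition~\ref{Pfour} it is tame.

For the converse let $\cx=\cw^{\leq0}\subset\D(A)$. As complexes of $R$--modules, the objects of $\cx$ lie in $\D(R)^{\leq0}$. This is a tame class, since $\D(R)$ is approximable \cite[Example~4.1]{N}. Apply Lemma~\ref{Ltame}(iv) to the functor $A\otimes_R-$. It shows that the class
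\[
A^e\otimes_A\cx=A\otimes_R\cx
\]
is tame, and this class is also contained in $\D(A)^{\leq0}$. It follows that $\cl_N\otimes_A\cx$ is tame for each of the classes $\cl_N\subset\D(A^e)$, and that $\D(A^e)^{\leq-j}\otimes_A\cx\subset\D(A)^{\leq-j}$.

If the diagonal is tame, Lemma~\ref{Ltame}(ii) shows that $\cx=A\otimes_A\cx$ is tame. A shift of $\cx$ contains $\D(A)^{\leq0}$, so Proposition~\ref{Pfour} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Assume (i). The algebra $A^e$ is locally finite, and $\D(A^e)$ is approximable by Theorem~\ref{Ttensor}. We may therefore use \cite[Theorem~0.4(i)]{N}. It says that a cohomological functor $H$ on $\D(A^e)^c$ is represented by an object of $\D(A^e)^-_c$, provided the $R$--modules $H(\T^iA^e)$ are finite and vanish for $i\ll0$.

The functor $\Hom(-,A)$ satisfies this. So there is an $F\in\D(A^e)^-_c$ with $\Hom(-,F)\cong\Hom(-,A)$ on compact objects. By \cite[Lemmas~6.8 and 8.5(ii)]{N} the isomorphism is induced by a morphism $F\la A$, which must be invertible. This proves (ii).

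Conversely, (ii) implies (i) by Lemma~\ref{Ltame}(iii) and Proposition~\ref{Pdiag}.

Assume (ii), and put $\ct=\D(A\otimes_RB)$. Let $M\in\ct$ restrict to an object of $\D(B)^-_c$. The functor $A\otimes_R-$ from $\D(B)$ to $\ct$ respects compact objects and aisles. Thus $A\otimes_RM$ lies in $\ct^-_c$, and in $\ct^{\leq c}$ for some $c$. Given $m$, choose a triangle of bimodules $E\la A\la D$ with $E$ compact and $D\in\D(A^e)^{\leq-m}$. In the triangle
\[
E\otimes_AM\la M\la D\otimes_AM
\]
the first term belongs to the thick subcategory generated by $A\otimes_RM$, hence to $\ct^-_c$. The last belongs to $\ct^{\leq c-m}$. As $m$ is arbitrary, $M\in\ct^-_c$.

For the other half of (iii), note that $A\in\D(R)^-_c$. So restriction takes the generator $A\otimes_RB$ into $\D(B)^-_c$. It therefore takes $\ct^c$ into $\D(B)^-_c$, and $\ct^{\leq0}$ into a shift of $\D(B)^{\leq0}$. Hence it takes $\ct^-_c$ into $\D(B)^-_c$.

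Finally (iii) implies (ii): take $B=A\op$, over which the diagonal is free of rank one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Creg}]
By Corollary~\ref{Cregapp} and Theorem~\ref{Tmain}, the algebra $A$ is almost smooth. Choose a triangle of bimodules $E\la A\la D$ with $E$ compact and $D\in\D(A^e)^{\leq-m}$. The complexes $E\otimes_{A^e}A$ and $\mathrm{RHom}_{A^e}(E,A)$ have finite-dimensional cohomology. Because $A$ is bounded, the corresponding complexes for $D$ have no cohomology in a given finite range of degrees once $m$ is large.
\end{proof}

\begin{example}
Let $k$ be a field and $A=k[\varepsilon]/(\varepsilon^2)$, with $\varepsilon$ in degree $n$ and zero differential. The cohomology of $k\otimes_Ak$ has a basis with one element in degree $j(n-1)$ for each $j\geq0$.

If $n\geq2$ it is unbounded above. Then $k\in\cw^{\leq0}$ lies in no shift of the aisle, and $\D(A)$ is not weakly approximable, by Lemma~\ref{Lgap}. If $n=1$ it is infinite-dimensional in degree zero. Then $k\notin\D(A)^-_c$, and $\D(A)$ is not approximable, by Theorem~\ref{Tmain}(iii). For $n\leq0$ the category is approximable \cite[Remark~4.3]{N}.
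\end{example}

\section{Application: the existence theorem}

\begin{proof}[Proof of Theorem~\ref{Tgaga}]
Put $R_n=R/I^n$, and write $M_n=M\otimes_RR_n$. The functor $\D(A)\la\varprojlim\D(A_n)$ has a right adjoint, which takes a compatible system to its homotopy limit. We use two facts of commutative algebra.
\be
\item If $K\in\D(R)^-_c$, then $K\la\holim K_n$ is an isomorphism. To see this, represent $K$ by a bounded above complex of finite free modules.
\item If $K^{(n)}\in\D(R_n)^-_c$ is a compatible system, then $K=\holim K^{(n)}$ lies in $\D(R)^-_c$, and the maps $K_n\la K^{(n)}$ are isomorphisms \cite[Tag~0CQF]{Stacks}.
\ee
By Theorem~\ref{Tmain}(iii), with $B=R$ and $B=R_n$, membership in $\D(A)^-_c$ and $\D(A_n)^-_c$ depends only on the underlying complex over $R$ or $R_n$. Invertibility of the unit and counit is also tested there. Hence (i) and (ii) give the first equivalence.

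For the second it remains to show that $M\in\D(A)^-_c$ is compact if $M_1$ is. Since $M_1$ is compact, there is an integer $c$ with $\Hom_{\D(A_1)}(M_1,\cw^{\leq-c})=0$. Choose a triangle $E\la M\la D$ with $E$ compact and $D\in\cw^{\leq-c-1}$.

Each $D_n$ is a finite extension of the objects $D\otimes_RI^j/I^{j+1}$. These are restrictions of $A_1$--modules lying in $\cw^{\leq-c-1}$. By adjunction,
\[
\Hom(M,D_n)=0=\Hom(M,\T^{-1}D_n).
\]
But $D\in\D(A)^-_c$, so $D=\holim D_n$, and the Milnor sequence gives $\Hom(M,D)=0$. Thus $M$ is a summand of $E$.
\end{proof}

\begin{example}\label{Egaga}
Let $R=k[[s]]$ and $I=(s)$. Let $A$ be the derived endomorphism algebra of the $R[t]$--module $R[t]/(t)$. It is locally finite. The category $\D(A)$ consists of the complexes of $R[t]$--modules supported on $t=0$, and is weakly approximable by \cite[Theorem~3.2(iv)]{N22}.

The modules $R_n[t]/(t-s)$ form an object of $\varprojlim\D(A_n)^c$. No single power of $t$ annihilates all of them. On the other hand, every object of $\D(A)^c$ is annihilated by a power of $t$. So the second functor of Theorem~\ref{Tgaga} is not essentially surjective.
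\end{example}

\section{Schemes and algebraic spaces}

\begin{reminder}
Let $X$ be a quasicompact, quasiseparated algebraic space. The compact objects of $\Dqc(X)$ are the perfect complexes, and one of them is a generator \cite[Tags~09M8, 09IY]{Stacks}. The standard $t$--structure is admissible, because $X$ has finite cohomological dimension. It is the one we use in this section. If $X$ is noetherian then $\dcoh(X)\subset\Dqc(X)^-_c$, by \cite[Tag~08HP]{Stacks}.

We call $X$ approximable if $\Dqc(X)$ is. By Theorem~\ref{Tghost}, this means that a long enough composite of ghosts vanishes on cohomology sheaves.
\end{reminder}

Call a graded homological functor \emph{nil} if, for some $N$, it annihilates all composites of $N$ ghosts. Summands of nil functors are nil. If two of the three functors in a natural long exact sequence are nil, then so is the third.

\begin{lemma}\label{Llocal}
Let $q:X\la\overline X$ be a morphism of noetherian schemes, with $\overline X$ separated. Suppose $X$ has a cover by open sets, each mapped isomorphically onto an open subset of $\overline X$. Then $X$ is approximable.
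\end{lemma}

\begin{proof}
We may take the cover to be finite and affine, say $U_1,\dots,U_r$. Let $\overline G$ be a compact generator for $\overline X$, and choose one for $X$ containing $q^*\overline G$ as a summand. Then $q_*$ takes ghosts to ghosts.

The separated scheme $\overline X$ is approximable \cite[Example~4.6]{N}. So the functor $H^*(V,-)$ is nil for each affine open $V\subset\overline X$. By Mayer--Vietoris the same holds for every open set. Hence cohomology with supports, $H^*_S(\overline X,-)$, is nil for every locally closed $S\subset\overline X$. It follows that
\[
H^*_{q^{-1}S}(X,-)=H^*_S(\overline X,q_*-)
\]
is nil on $\Dqc(X)$.

Choose a finite filtration of $\overline X$ by open sets, such that each successive difference $S$ is contained in or disjoint from each $q(U_i\cap U_j)$. The sets $U_i\cap q^{-1}S$ form an open cover of $q^{-1}S$. As $q$ is injective on each $U_i$, any two of them are equal or disjoint. So each is open and closed in $q^{-1}S$.

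Therefore $H^*_{U_i\cap q^{-1}S}(X,-)$ is a summand of $H^*_{q^{-1}S}(X,-)$, and is nil. The long exact sequences of the filtration show that $H^*(U_i,-)$ is nil for every $i$. Now apply Theorem~\ref{Tghost}(i).
\end{proof}

\begin{lemma}\label{Lchow}
Let $X$ be an integral algebraic space, quasiseparated and of finite type over $\zz$. There is a proper, surjective, generically finite morphism $X'\la X$ with $X'$ approximable.
\end{lemma}

\begin{proof}
There is a finite surjection onto $X$ from a scheme \cite[Tag~09YC]{Stacks}. Replacing $X$ by a reduced, dominant component of that scheme, we may assume $X$ is a scheme. The rest is the usual construction in Chow's lemma.

Cover $X$ by nonempty affine open sets $U_1,\dots,U_r$. Embed $U_i$ as a dense open subset of an integral projective $\zz$--scheme $\overline U_i$, and put $U=\bigcap U_i$. Let $\overline X$ be the closure of $U$ in $\prod\overline U_i$, and let $X'$ be the closure of $U$ in $X\times\overline X$. Then $X'\la X$ is projective and birational.

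The scheme $V_i=U_i\times_{\overline U_i}\overline X$ is open in $\overline X$ and closed in $U_i\times\overline X$. It is integral, and contains $U$ as a dense open subset. Hence it is the preimage of $U_i$ in $X'$. Thus Lemma~\ref{Llocal} applies to $X'\la\overline X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tspace}]
There is an affine morphism $f:X\la X_0$, with $X_0$ quasiseparated and of finite type over $\zz$ \cite[Tag~07SU]{Stacks}. The functor $f^*$ takes a compact generator to a compact generator, and for these generators $f_*$ takes ghosts to ghosts. Also $f_*$ is exact and faithful on quasicoherent sheaves. By Theorem~\ref{Tghost}(i), if $X_0$ is approximable then so is $X$.

So assume $X$ is of finite type over $\zz$. By noetherian induction we may assume that all closed subspaces other than $X$ are approximable. Let $\cc\subset\dcoh(X)$ consist of the objects $Z$ for which the class $Z\otimes\Dqc(X)^{\leq0}$ is tame. It is a thick subcategory by Lemma~\ref{Ltame}(i). By Proposition~\ref{Pfour} we have to show that $\co_X\in\cc$.

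Let $p:X'\la X$ be proper, with $X'$ approximable, and let $Z'\in\dcoh(X')$. We claim that $p_*Z'\in\cc$. The projection formula gives
\[
p_*Z'\otimes\Dqc(X)^{\leq0}\quad\subset\quad p_*\big(\Dqc(X')^{\leq c}\big)
\]
for some $c$, and $\Dqc(X')^{\leq c}$ is tame. The functor $p_*$ respects coproducts and has finite cohomological dimension. It takes a compact generator into $\dcoh(X)\subset\Dqc(X)^-_c$. So the claim follows from Lemma~\ref{Ltame}(iii) and (iv).

In particular, $\cc$ contains every coherent sheaf annihilated by a nonzero ideal. If $X$ is not integral there are nonzero ideals with product zero, and then $\co_X$ is an extension of two such sheaves.

If $X$ is integral, take $p:X'\la X$ as in Lemma~\ref{Lchow}. Over some dense open $U\subset X$, the higher direct images of $\co_{X'}$ vanish and $F=R^0p_*\co_{X'}$ is free of rank $r>0$. Coherent sheaves vanishing on $U$ belong to $\cc$, so the claim gives $F\in\cc$. Extend the graph of an isomorphism $\co_U^r\cong F|_U$ to a coherent subsheaf of $\co_X^r\oplus F$. The kernels and cokernels of its two projections vanish on $U$. Hence $\co_X^r\in\cc$, and $\co_X\in\cc$.
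\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cstrong}]
We use a theorem of Hovey and Lockridge \cite{HL}. A ring has weak global dimension at most $d$ if and only if, in its derived category, every composite of $d+1$ ghosts with compact source vanishes.

Suppose $\D^{\mathrm{perf}}(X)$ has a strong generator, and let $U\subset X$ be open and affine. Every perfect complex on $U$ is a summand of a restriction from $X$. So $\D^{\mathrm{perf}}(U)$ has a strong generator, and $\co(U)$ has finite weak global dimension.

Conversely, suppose the cover exists. For a quasicompact open $U\subset X$ consider the functor
\[
\Phi_U=\prod_{C}\Hom^*(C|_U,-|_U),
\]
where $C$ runs over a set of representatives of the perfect complexes on $X$. If $U$ is affine and contained in a member of the cover, then $\Phi_U$ is nil, by Theorem~\ref{Tspace} and the theorem just quoted. Mayer--Vietoris shows that $\Phi_X$ is nil.

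Hence for some $N$ every composite of $N$ ghosts with compact source vanishes. By Reminder~\ref{R1}(iv) every compact object lies in $\ogen G_N$. By \cite[Proposition~2.2.4]{BV} it lies in $\gen G_N$.
\end{proof}

\section{The proof of Theorem~\ref{Tsat}}

\begin{reminder}\label{Rdef}
Let $X$ be a smooth projective variety over $\C$. Its Hochschild cohomology agrees with that of the abelian category $\Coh(X)$, see \cite{LV1}. A class $\xi\in HH^2(X)$ gives an element $\xi_F\in\Ext^2(F,F)$ for every coherent sheaf $F$. We need three facts.
\be
\item The classes $\xi\in HH^2(X)$ correspond to flat deformations of $\Coh(X)$ over $\C[t]/(t^2)$. The obstruction to extending a deformation from $\C[t]/(t^n)$ to $\C[t]/(t^{n+1})$ lies in $HH^3(X)$; see \cite[Theorem~3.1]{LV1} and \cite{LV2}.

Such a deformation is an abelian category $\cc_n$, linear over $\C[t]/(t^n)$, in which the objects killed by $t$ form $\Coh(X)$. Flatness implies that $tJ=\ker(t^{n-1}:J\to J)$ for every injective object $J$ of $\mathrm{Ind}\,\cc_n$.
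\item Let $\cc_2$ have class $\xi$. If some object of $\cc_2$ satisfies $\ker(t)=\mathrm{im}(t)\cong F$, then $\xi_F=0$; see \cite{Low}.
\item If $X$ is a K3 surface, Serre duality identifies $HH^2(X)$ with the dual of $HH_0(X)$. The trace of $\xi_F$ is the pairing of $\xi$ with the Hochschild Chern character of $F$. This corresponds to the usual Chern character under the Hochschild--Kostant--Rosenberg isomorphism; see \cite{CW,Cal}.
\ee
\end{reminder}

\begin{proof}[Proof of Theorem~\ref{Tsat}]
Let $X$ be a projective K3 surface. The Chern characters of nonzero coherent sheaves form a countable set of nonzero vectors. By Reminder~\ref{Rdef}(iii) we may choose $\xi$ with $\xi_F\neq0$ for every coherent $F\neq0$. We have
\[
HH^3(X)=H^2(T_X)\oplus H^1(\Lambda^2T_X)=0.
\]
Hence there is a compatible sequence of flat deformations $\Coh(X)=\cc_1\subset\cc_2\subset\cdots$, with $\cc_2$ of class $\xi$.

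\emph{The algebra.} Put $\ca=\mathrm{Ind}(\bigcup\cc_n)$. It is a locally noetherian Grothendieck category. Write $M[t^n]$ for the kernel of $t^n$ on an object $M$; then $M$ is the union of the $M[t^n]$. If $J$ is injective in $\ca$, then $J[t^n]$ is injective in $\mathrm{Ind}\,\cc_n$. Flatness therefore gives $tJ=J$.

The inclusion $i_*$ of $\mathrm{QCoh}(X)$ into $\ca$ has right adjoint $M\mapsto M[t]$. Let $i^!$ be its derived functor. Since $t$ is surjective on injectives, $i^!$ has cohomological dimension one and there are triangles
\[
i_*i^!M\la M\stackrel t\la M.
\]
Coproducts of injectives are injective, so $i^!$ respects coproducts. Hence $i_*$ takes $\dcoh(X)=\D^{\mathrm{perf}}(X)$ to compact objects of $\D(\ca)$. If $i^!M=0$, then $t$ is invertible on the cohomology objects of $M$, and $M=0$.

So for a compact generator $G_X$ of $\Dqc(X)$, the object $G=i_*G_X$ is a compact generator of $\D(\ca)$. Thus $\D(\ca)\cong\D(A)$ for a dg algebra $A$ with
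\[
H^*(A)=\Hom^*(G_X,i^!i_*G_X).
\]
The triangle shows that $i^!i_*G_X\in\dcoh(X)$. Hence $A$ is proper.

\emph{It is not approximable.} The standard $t$--structure on $\D(\ca)$ is admissible, because $i^!$ has finite cohomological dimension. Multiplication by $t$ vanishes on $G$, so it is a ghost on every object. But no power of $t$ vanishes on a nonzero injective object of $\ca$. By Theorem~\ref{Tghost}(i), $\D(A)$ is not approximable. By Corollary~\ref{Cregapp} the algebra $A$ is not regular, and by Theorem~\ref{Tmain} it is not smooth.

\emph{Finite functors are representable.} Over a field, a finite cohomological functor on $\D(A)^c$ is represented by an object $M\in\D(A)$; see \cite[Lemma~2.14]{CKN}. We must show that $M$ is compact.

The space $\Hom^*(G_X,i^!M)$ is finite-dimensional, and $X$ is smooth and projective. Hence $i^!M\in\dcoh(X)$. The triangle gives exact sequences
\[
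0\la\ch^{j-1}(M)/t\ch^{j-1}(M)\la\ch^j(i^!M)\la\ch^j(M)[t]\la0.
\]
So only finitely many $\ch^j(M)$ are nonzero. For each of them, call it $K$, the sheaves $K[t]$ and $K/tK$ are coherent.

Choose a noetherian subobject $K_0\subset K$ surjecting onto $K/tK$, and an $n$ with $t^nK_0=0$. From $K=K_0+tK$ we see that $K'=t^nK$ satisfies $tK'=K'$. The sheaf $F=K'[t]\subset K[t]$ is coherent, and on $K'[t^2]$ both the kernel and the image of $t$ are $F$. By Reminder~\ref{Rdef}(ii) we have $\xi_F=0$. The choice of $\xi$ forces $F=0$, and hence $K'=0$.

Thus $K$ is a finite extension of quotients of $K/tK$. These are coherent sheaves on $X$, and so are compact in $\D(\ca)$. It follows that $M$ is compact.
\end{proof}

\end{document}
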